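\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}_2(\mathbb C)}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\baselineskip=15pt

\title[$\GL$-geometry and holomorphic connections]{Holomorphic $\GL$-geometry and holomorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Biswas and Dumitrescu that a compact K\"ahler manifold of even dimension at least four with a holomorphic $\GL$-structure is covered by a torus. The proof uses no holonomy theory, and it does not require the dimension to be even.
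\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. One says that $X$ has a holomorphic $\GL$-structure when its tangent bundle is identified with the symmetric power $S^{n-1}(E)$ of a holomorphic vector bundle $E$ of rank two. If $\det E$ is trivial, one speaks of an $\SL$-structure. Such an identification yields a conformal structure for odd $n$, and a nondegenerate two-form with values in a line bundle for even $n$.

The main theorem of Biswas and Dumitrescu \cite[Theorem 3.1]{BD1} says that a compact K\"ahler manifold of even dimension $n\geq 4$ with a holomorphic $\GL$-structure is finitely covered by a torus (see also their survey \cite{BD2}). Their proof starts from Istrati's theorem on twisted symplectic forms \cite{Is}, which gives $c_1(X)=0$, and from Yau's theorem. It then confines the holonomy to $\mathrm{SU}(2)$ by means of Chevalley's theorem and the Bochner principle. Finally it applies Berger's classification and the Beauville--Bogomolov decomposition, and rules out a K3 factor.

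This note replaces that argument by a local one. In Section \ref{local} we show that {\it for $n\geq4$, a holomorphic $\GL$-structure on any complex manifold gives a holomorphic connection on the tangent bundle} (Proposition \ref{connection}). The reason is that the square of a nonzero linear form cannot divide a nonzero linear form.

In Section \ref{kahler} we deduce Theorem \ref{main}: {\it a compact K\"ahler manifold of any dimension $n\geq 4$ with a holomorphic $\GL$-structure has a finite unramified covering by a compact complex torus}. For even $n$ this is the theorem of \cite{BD1}; for odd $n$ it was conjectured in \cite[Section 5]{BD1}. Apart from textbook identities, the deduction needs only the theorems of Yau and Bieberbach, on which the original proof also rests. The whole proof consists of Lemma \ref{algebra}, Proposition \ref{connection} and one integration by parts.

The rest of the note gives applications and is not needed for Theorem \ref{main}. Corollary \ref{fujiki} treats Fujiki's class $\mathcal C$, using a recent preprint of Hacon, Li and Xie \cite{HLX}. Section \ref{KEsection} recovers the classifications of K\"ahler--Einstein and Fano manifolds in \cite{BD1}, for which only threefolds remain to be examined.

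The ingredients have a long history. Lemma \ref{algebra} states that the first prolongation of $\mathfrak{gl}_2(\C)$, acting on binary forms of degree at least three, is zero. This also follows from the classification of irreducible linear Lie algebras with nonzero prolongation, due to Cartan and to Kobayashi and Nagano \cite{KNa}; we prove it directly. Selecting a connection by normalizing its torsion is a standard step of Cartan's equivalence method; see \cite{SV}, and \cite{Br} for $\mathrm{GL}_2$-structures in dimension four. Hwang and Mok \cite{HM} proved that an irreducible $G$-structure on a uniruled projective manifold has nonzero prolongation. The passage from a holomorphic affine connection to a torus is due to Inoue, Kobayashi and Ochiai \cite{IKO}, building on \cite{At, Ya}, and was applied to reductive Cartan geometries by Dumitrescu and McKay \cite{DM}; we include a proof. Our contribution is to observe that these ideas settle the problem in all dimensions $n\geq4$ at once, and to reduce them to a short self-contained argument.

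\section{Holomorphic $\GL$-geometries and their connections}\label{local}

All manifolds are connected, and $TX$ is the holomorphic tangent bundle of $X$.

\begin{definition}
A {\it holomorphic $\GL$-structure} on a complex manifold $X$ of dimension $n\geq2$ consists of a holomorphic vector bundle $E$ of rank two and a holomorphic isomorphism $TX\simeq S^{n-1}(E)$. It is an {\it $\SL$-structure} if $\det E$ is holomorphically trivial.
\end{definition}

Let $W=\C^2$ and $V=S^k(W)$. An element $a\in\End(W)$ acts on $V$ as a derivation, so that $a\cdot y^k=k\,y^{k-1}a(y)$ for $y\in W$. Consider the $\GL$-equivariant linear map
\[
\delta:\Hom(V,\End(W))\longrightarrow\Hom(\textstyle\bigwedge^2V,V),\qquad
\delta(A)(u,v)=A(u)\cdot v-A(v)\cdot u .
\]

\begin{lemma}\label{algebra}
If $k\geq3$, then $\delta$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\delta(A)=0$. Let $x,y$ be any basis of $W$, and put $a=A(x^k)$ and $b=A(y^k)$. The equation $\delta(A)(x^k,y^k)=0$ reads
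\[
y^{k-1}\,a(y)=x^{k-1}\,b(x)
\]
in the polynomial ring $\C[x,y]$. So $x^{k-1}$ divides the linear form $a(y)$. As $k-1\geq2$, this forces $a(y)=0$. Thus $A(x^k)$ kills every vector not proportional to $x$, and hence $A(x^k)=0$. The powers $x^k$ span $V$, so $A=0$.
\end{proof}

\begin{proposition}\label{connection}
Let $X$ be a complex manifold of dimension $n\geq4$ with a holomorphic $\GL$-structure $TX\simeq S^{n-1}(E)$. Then $E$, and therefore $TX$, has a holomorphic connection.
\end{proposition}

\begin{proof}
Take $k=n-1$. Rational representations of $\GL$ are completely reducible, so the injective map $\delta$ has an equivariant left inverse $\lambda$. Being equivariant, $\delta$ and $\lambda$ define holomorphic maps of the bundles associated with $E$,
\[
\Omega^1_X\otimes\End(E)\ \stackrel{\delta}{\longrightarrow}\ \Omega^2_X\otimes TX\ \stackrel{\lambda}{\longrightarrow}\ \Omega^1_X\otimes\End(E),
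\]
whose composition is the identity.

Let $U\subset X$ be open. A holomorphic connection $\nabla$ on $E|_U$ induces one on $TU=S^{n-1}(E)|_U$. Its torsion
\[
\tau(\nabla)(u,v)=\nabla_uv-\nabla_vu-[u,v]
\]
is a holomorphic section of $\Omega^2_U\otimes TU$. Any other holomorphic connection on $E|_U$ is of the form $\nabla+A$, with $A$ a holomorphic section of $\Omega^1_U\otimes\End(E)$, and $\tau(\nabla+A)=\tau(\nabla)+\delta(A)$. Hence
\[
(\nabla+A)-\lambda(\tau(\nabla+A))=\nabla-\lambda(\tau(\nabla)).
\]
The holomorphic connection $\nabla-\lambda(\tau(\nabla))$ is therefore independent of $\nabla$. Holomorphic connections exist wherever $E$ is trivial, so these local connections glue to one on $X$.
\end{proof}

For the applications we also need to describe the case $n=3$. The discriminant is then a nondegenerate quadratic form on $TX=S^2(E)$ with values in $(\det E)^{\otimes2}$. A local trivialization of $\det E$ turns it into a holomorphic Riemannian metric $q$, and a change of trivialization multiplies $q$ by a function. The forms $q$ thus span a line subbundle of $S^2(T^*X)$, that is, a holomorphic conformal structure. As in \cite{BD1}, a $\GL$-structure on the quadric $Q_3\subset\mathbb{CP}^4$, or on its noncompact dual $D_3$ (the Lie ball), is called {\it standard} if this conformal structure is the usual homogeneous one.

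\section{K\"ahler manifolds and Fujiki's class $\mathcal C$}\label{kahler}

We use the following two theorems. By Yau \cite{Ya}, a compact K\"ahler manifold with $c_1=0$ in real cohomology has a Ricci-flat K\"ahler metric. By Bieberbach \cite[Chapter 3]{Wo}, a compact flat Riemannian manifold has a finite Riemannian covering by a flat torus.

\begin{theorem}\label{main}
Every compact K\"ahler manifold $X$ of dimension $n\geq4$ with a holomorphic $\GL$-structure has a finite unramified covering by a compact complex torus.
\end{theorem}

\begin{proof}
By Proposition \ref{connection}, there is a holomorphic connection $\nabla$ on $TX$. Let $g$ be any K\"ahler metric, with Chern connection $D=D'+\db$ and curvature $R$. In a local holomorphic frame, $\nabla$ is given by a matrix $\eta$ of holomorphic one-forms, $D$ is given by a matrix $\theta$ of $(1,0)$-forms, and $R=\db\theta$. The difference $B=\theta-\eta$ is a global $(1,0)$-form with values in $\End(TX)$, and
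\begin{equation}\label{exact}
R=\db B .
\end{equation}
In particular, the closed form $\tr R$ is $\db$-exact. By the $\partial\db$-lemma it is $d$-exact, so $c_1(X)=0$ in $H^2(X,\mathbb R)$.

By Yau's theorem we may now take $g$ to be Ricci-flat. This means that $\Lambda R=0$, where $\Lambda$ is contraction with the K\"ahler form. The Bianchi identity gives $D'R=0$. So the K\"ahler identity for $\End(TX)$-valued forms (see \cite[Chapter III]{Ko}) yields
\[
\db^{\,*}R=-\sqrt{-1}\,(\Lambda D'R-D'\Lambda R)=0 .
\]
Together with \eqref{exact}, this gives
\[
\|R\|^2_{L^2}=(\db B,R)_{L^2}=(B,\db^{\,*}R)_{L^2}=0 .
\]
Hence $g$ is flat, and by Bieberbach's theorem $X$ is finitely covered by a flat torus. The complex structure pulled back to this torus is parallel, hence translation invariant. So the covering is a complex torus.
\end{proof}

The bound on $n$ cannot be lowered, since $Q_3$ and all surfaces have $\GL$-structures.

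The above proof used the $\GL$-structure only to obtain a holomorphic connection on $TX$. An $\SL$-structure on a threefold also provides one, namely the Levi-Civita connection of the global holomorphic metric $q$. This recovers \cite[Corollary 3.2]{BD1}.

\begin{corollary}
A compact K\"ahler manifold of dimension $n\geq3$ with a holomorphic $\SL$-structure is finitely covered by a compact complex torus.
\end{corollary}

A compact complex manifold belongs to Fujiki's class $\mathcal C$ if it is bimeromorphic to a compact K\"ahler manifold. The next corollary, and nothing else in this note, relies on the following result from a preprint: {\it a manifold in class $\mathcal C$ that contains no rational curve is K\"ahler}. This is \cite[Corollary 1.4]{HLX} for a smooth space with the trivial pair. With it, we can remove the positivity assumption from \cite[Theorem 3.4]{BD1} and obtain a torus covering in every case.

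\begin{corollary}\label{fujiki}
Let $X$ be a manifold of dimension $n$ in class $\mathcal C$ with a holomorphic $\GL$-structure. Suppose that $n\geq4$, or that $n=3$ and $c_1(X)=0$ in $H^2(X,\mathbb R)$. Then $X$ is finitely covered by a compact complex torus.
\end{corollary}

\begin{proof}
We first show that $TX$ has a holomorphic connection. For $n\geq4$ this is Proposition \ref{connection}. For $n=3$ we have $3c_1(\det E)=c_1(X)=0$. The $\partial\db$-lemma holds in class $\mathcal C$ \cite{DGMS}, so $\det E$ has a flat Hermitian metric. Its local parallel sections give holomorphic metrics $q$ that differ by constant factors on overlaps. Their Levi-Civita connections therefore glue.

Let $f:\mathbb{CP}^1\to X$ be holomorphic. The induced holomorphic connection on $f^*TX$ is flat, because the base is a curve. So $f^*TX$ is trivial, and $df$ is an $n$-tuple of holomorphic one-forms on $\mathbb{CP}^1$. Hence $f$ is constant. By \cite{HLX}, $X$ is K\"ahler, and the proof of Theorem \ref{main} applies.
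\end{proof}

\section{K\"ahler--Einstein and Fano manifolds}\label{KEsection}

The two statements below are Theorems 4.1 and 4.2 of \cite{BD1}. In dimension three the first goes back to Kobayashi and Ochiai \cite{KO2}; we give a direct computation.

\begin{theorem}\label{KE}
Let $X$ be a compact K\"ahler--Einstein manifold of dimension $n\geq3$ with a holomorphic $\GL$-structure. Then $X$ is finitely covered by a torus, or is $Q_3$, or is covered by $D_3$. In the last two cases the structure is the standard one.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume that $n=3$. Write the Einstein equation as $\tr R(u,\overline w)=3c\,g(u,\overline w)$, with $c$ a real constant.

Let $q$ be a local generator of the conformal structure, and let $q^{-1}$ be the dual form. Then $\sigma=q\otimes q^{-1}$ is a global holomorphic section of $(T^*X)^{\otimes2}\otimes(TX)^{\otimes2}$. The curvature of this bundle is annihilated by $\Lambda$, so its holomorphic sections are parallel by Bochner's formula \cite[Chapter III]{Ko}. Thus $\sigma$ is parallel, and so is the line bundle spanned by $q$. The curvature therefore acts on $q$ by scalars:
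\[
q(R(u,\overline w)v,z)+q(v,R(u,\overline w)z)=2c\,g(u,\overline w)\,q(v,z),
\]
where the scalar is found by taking the trace with respect to $q$. Add to this the equation with $u$ and $v$ exchanged, and subtract the one with $u$ and $z$ exchanged. Since $R(u,\overline w)v=R(v,\overline w)u$, we obtain
\begin{equation}\label{curv}
q(R(u,\overline w)v,z)=c\,\bigl(g(u,\overline w)q(v,z)+g(v,\overline w)q(u,z)-g(z,\overline w)q(u,v)\bigr).
\end{equation}
So $R$ is built from $g$ and $\sigma$, and is parallel. If $c=0$, then $g$ is flat and $X$ is covered by a torus.

Suppose that $c\neq0$. At a given point, Takagi's factorization provides a unitary basis $e_1,e_2,e_3$ in which $q$ is diagonal, with entries $a_i>0$. For $i\neq j$, equation \eqref{curv} gives
\[
g(R(e_i,\overline e_j)e_i,\overline e_j)=-c\,a_i/a_j .
\]
Exchanging $i$ and $j$ conjugates the left side, so $a_i=a_j$. Hence, in this basis, $\sigma$ is a fixed tensor and $R$ depends only on $c$.

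Let $M$ be $Q_3$ if $c>0$, and $D_3$ if $c<0$. Scale its symmetric metric so that the Einstein constant is $3c$. The standard conformal structure of $M$ is invariant, hence parallel, so the same computation applies to $M$. There is thus a unitary map from a tangent space of the universal cover $\widetilde X$ to a tangent space of $M$ that preserves $R$ and $\sigma$.

By Cartan's theorem \cite[Chapter VI, Section 7]{KNo}, a curvature-preserving linear isometry between tangent spaces of complete, simply connected, locally symmetric spaces is the differential of an isometry. The resulting isometry $\widetilde X\to M$ preserves the complex structure and $\sigma$, because both are parallel. Finally, if $M=Q_3$, the degree $d$ of the covering $\widetilde X\to X$ satisfies $d\,\chi(\mathcal O_X)=\chi(\mathcal O_{Q_3})=1$, so $X=Q_3$.
\end{proof}

\begin{theorem}
The only Fano manifold of dimension $n\geq3$ with a holomorphic $\GL$-structure is $Q_3$, and the structure is the standard one.
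\end{theorem}

\begin{proof}
Let $X$ be such a manifold. Since $c_1(X)\neq0$, Theorem \ref{main} gives $n=3$. Then $K_X^{-1}=(\det E)^{\otimes3}$, and $\det E$ is ample. By \cite{KO1}, an $n$-fold whose anticanonical bundle is the $n$-th power of an ample line bundle is a quadric, so $X=Q_3$. This manifold is K\"ahler--Einstein, and Theorem \ref{KE} shows that the structure is standard.
\end{proof}

\section{Related open questions}

Section 5 of \cite{BD1} raises three questions. The one on K\"ahler manifolds of odd dimension is answered by Theorem \ref{main}. The one on class $\mathcal C$ is answered by Corollary \ref{fujiki}, given \cite{HLX}. The third asks whether $\SL$-structures on compact complex manifolds of odd dimension are always locally homogeneous, and we do not settle it. Since Proposition \ref{connection} needs no K\"ahler hypothesis, the connection it provides is available for that problem as well.

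\end{document}
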